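\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathrm{C}_p}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cnv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The finite powers problem]{Almost closed sets of continuous functions:\\ The finite powers problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

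\begin{document}

\begin{abstract}
A space is Whyburn if every point outside a set and in its closure is the only new point in the closure of some subset of that set. Let $X\sub\R$. If all finite powers of $X$ are Menger, then the function space $\Cp(X)$ is Whyburn. Tkachuk and Yaschenko proved that if $\Cp(X)$ is Whyburn, then $X$ is Menger. We prove that it is independent of ZFC whether their conclusion extends to all finite powers of $X$. After adding at least continuum many random reals, there is for each $m\ge3$ a set $X\sub\R$ such that $\Cp(X)$ is Whyburn, $X^{m-1}$ is Hurewicz, and $X^m$ is not Menger. In particular, a separable Whyburn function space need not have countable fan tightness.

We also show that, for analytic $X$, even the weak Whyburn property of $\Cp(X)$ implies that $X$ is $\sigma$-compact.

The main tool is a probabilistic method for selecting closed discrete sets of functions.
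\end{abstract}

\maketitle

\section{Introduction and basic results}

For $X\sub\R$, we write $\Cp(X)$ for the space of continuous functions $f\colon X\to\R$ under pointwise convergence, and $\zero$ for its zero element. This space has a countable network. Hence, a point in the closure of a set $A\sub\Cp(X)$ lies in the closure of a countable subset of $A$. Only for very special sets $X$ can this subset always be taken to be a convergent sequence \cite{GN}. The following notion keeps one feature of convergent sequences: their closure adds a single point.

\begin{defn}
A subset $B$ of a space $Y$ is \emph{almost closed, with limit $y$}, if $\cl B\sm B=\{y\}$. The space $Y$ is \emph{Whyburn} if, for each nonclosed $A\sub Y$, every point of $\cl A\sm A$ is the limit of an almost closed subset of $A$. It is \emph{weakly Whyburn} if, for each nonclosed $A\sub Y$, some point of $\cl A\sm A$ is such a limit.
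\end{defn}

These properties are also known as AP and WAP; see \cite{BY,TY,PTTW}. The first passes to all subspaces, and the second to closed subspaces. Bella and Yaschenko \cite{BY} proved that $\Cp(X)$ is Whyburn whenever $X$ is $\sigma$-compact.

A space $X$ is \emph{Menger} if, given open covers $\cU_1,\cU_2,\dots$ of $X$, one can choose finite $\cF_n\sub\cU_n$ so that every point of $X$ is in $\bigcup\cF_n$ for some $n$. It is \emph{Hurewicz} if ``some $n$'' can be replaced by ``all but finitely many $n$''. The Menger property is preserved by $F_\sigma$ subsets and by continuous images, and no dominating subset of $\N^\N$ is Menger. Note that in \cite{Arh,TY}, Menger spaces are called Hurewicz.

\begin{thm}[Tkachuk--Yaschenko \cite{TY}]\label{TYthm}
If $X$ is paracompact and $\Cp(X)$ is Whyburn, then $X$ is Menger.
\end{thm}

A space has \emph{countable fan tightness} if, whenever $y\in\bigcap_n\cl{A_n}$, there are finite $B_n\sub A_n$ with $y\in\cl{\bigcup_nB_n}$.

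\begin{thm}[Arhangel'ski\u{\i} \cite{Arh}]\label{Arhthm}
For a Tychonoff space $X$, the space $\Cp(X)$ has countable fan tightness if and only if all finite powers of $X$ are Menger.
\end{thm}

The next observation connects the two theorems.

\begin{lem}\label{glue}
Let $\{x_1,x_2,\dots\}$ be dense in $X$. For $n\ge1$, let $B_n$ be a closed subset of $\Cp(X)$ such that $|f(x_p)|<1/n$ for all $f\in B_n$ and $p\le n$. Then the set $B=\bigcup_nB_n$ satisfies $\cl B\sub B\cup\{\zero\}$.
\end{lem}
\begin{proof}
Let $\zero\ne g\in\cl B$, and take $p$ with $g(x_p)\neq0$. The neighborhood $\{f: |f(x_p)|>|g(x_p)|/2\}$ of $g$ meets only finitely many of the closed sets $B_n$. Thus $g$ belongs to one of them.
\end{proof}

This gives a standard sufficient condition.

\begin{prop}[folklore]\label{suff}
If all finite powers of $X\sub\R$ are Menger, then $\Cp(X)$ is Whyburn.
\end{prop}
\begin{proof}
By translation, it is enough to consider the case $\zero\in\cl A\sm A$. Let $\{x_1,x_2,\dots\}$ be dense in $X$. Each of the sets
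\begin{equation}\label{An}
A_n=\{f\in A: |f(x_p)|<1/n\text{ for all }p\le n\}
\end{equation}
has $\zero$ in its closure. Theorem \ref{Arhthm} provides finite $B_n\sub A_n$ with $\zero\in\cl{\bigcup_nB_n}$. Apply Lemma \ref{glue}.
\end{proof}

The Whyburn property of $\Cp(X)$ therefore lies between the Menger property of all finite powers of $X$ and that of $X$ itself. The problem of closing this gap goes back to the work of Tkachuk and Yaschenko \cite{TY}. To our knowledge, it has remained open for sets of reals.

\begin{prob}\label{P}
Let $X\sub\R$ be such that $\Cp(X)$ is Whyburn. Are all finite powers of $X$ Menger? Equivalently, does $\Cp(X)$ have countable fan tightness?
\end{prob}

Zdomskyy \cite{Z} proved that, in the Miller model, finite products of metrizable Menger spaces are Menger. By Theorem \ref{TYthm}, the answer in that model is positive.

In Section \ref{main-sec} we show that the answer is negative in the random model, so that Problem \ref{P} is undecidable in ZFC. Section \ref{an-sec} treats the weak Whyburn property over analytic sets. Section \ref{last} contains some consequences and the questions that we leave open.

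\section{The random model (the finite powers problem)}\label{main-sec}

\begin{thm}\label{main}
Let $V$ be a model of ZFC, and let $\kappa\ge\mathfrak c$ be a cardinal in $V$. In the extension of $V$ by the measure algebra on $2^\kappa$, there is for each $m\ge3$ a set $X\sub\R$ such that:
\begin{enumerate}
\item $\Cp(X)$ is Whyburn;
\item $X^{m-1}$ is Hurewicz;
\item $X^m$ is not Menger.
\end{enumerate}
\end{thm}

Because of (3), the sets $B_n$ in Lemma \ref{glue} cannot always be finite. We will make them closed by arranging that their members oscillate, at smaller and smaller scales, near a fixed finite subset of $X$. The difficulty is to do this while keeping $\zero$ in the closure of their union. There are four steps, of which the first two involve no forcing.

\begin{cnv}
Throughout this section, $m\ge3$ is fixed and $\N=\{0,1,\dots\}$. We let $G=\{0,1\}^\N$, with coordinatewise addition modulo $2$ and Haar measure $\mu$, and identify it topologically with the Cantor set in $\R$. For $x\in G$ and $j\in\N$, put $[x]_j=\{y\in G: y\rest j=x\rest j\}$.
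\end{cnv}

\subsubsection*{Step 1: Random blocks with a given sum}

A \emph{block} is a tuple $b=(b^1,\dots,b^m)\in G^m$. For $d\in G$, let $\nu_d$ be the distribution of the block
$$(u_1,\dots,u_{m-1},\ d+u_1+\dots+u_{m-1}),$$
where $u_1,\dots,u_{m-1}$ are independent and $\mu$-distributed.

\begin{lem}\label{blocks}
Let $b$ be a $\nu_d$-distributed block.
\begin{enumerate}
\item Any $m-1$ entries of $b$ are independent and $\mu$-distributed.
\item Let $s\ne t$ and $j\in\N$. Conditioned on $b^t$ and on $b^1\rest j,\dots,b^m\rest j$, the entry $b^s$ is uniformly distributed in the cylinder $[b^s]_j$.
\end{enumerate}
\end{lem}
\begin{proof}
The columns $(b^1(n),\dots,b^m(n))$, $n\in\N$, are independent, and the $n$th column is uniformly distributed among the vectors with sum $d(n)$. Thus any $m-1$ bits in a column are independent and fair, which gives (1). As $m\ge3$, the bits $b^s(n),b^t(n)$, $n\ge j$, are independent and fair, and they are independent of the first $j$ columns. This gives (2).
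\end{proof}

A \emph{$k$-array} is a tuple $\beta=(b_1,\dots,b_k)$ of blocks. For $\bar d=(d_1,\dots,d_k)\in G^k$, put $\nu_{\bar d}=\nu_{d_1}\times\dots\times\nu_{d_k}$. We write $\beta\sub U$ if all $km$ entries of $\beta$ belong to $U$.

\subsubsection*{Step 2: A random selection}

In this step we fix open sets $U_i\sub W_i\sub G$, $i\in\N$.

\begin{defn}
A tuple $\bar d\in G^k$ is \emph{covered} if, for each $r$ and independent $\nu_{\bar d}$-distributed arrays $\beta_0,\dots,\beta_r$, almost surely there is $i$ with $\beta_0,\dots,\beta_r\sub U_i$.

A set $M\sub\N$ \emph{oscillates on} a set $C\sub G$ if there are finite sets $F,T_0,T_1,\dots\sub C$ such that, for each $j$, all but finitely many $i\in M$ satisfy
\begin{equation}\label{test}
\text{there is $a\in F\cap U_i$ such that }T_j\cap[a]_j\not\sub W_i.
\end{equation}
\end{defn}

The point of the following proposition is that the map $M$ does not depend on $\bar d$.

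\begin{prop}\label{select}
For each $k\ge1$ and $\delta>0$, there is a Borel map $M\colon G^\N\to P(\N)$ with the following properties.
\begin{enumerate}
\item For every $c\in G^\N$, the set $M(c)$ oscillates on the range of $c$.
\item Let $\bar d\in G^k$ be covered, and let $(c,\beta)$ have distribution $\mu^\N\times\nu_{\bar d}$. With probability at least $1-4\delta$, there is $i\in M(c)$ such that $\beta\sub W_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $r\ge1$, numbers $\eta_j\in(0,1)$, and then positive integers $N_j$, such that
$$\frac1{r+1}\le\delta,\qquad km^{k+1}\sum_{j}\eta_j\le\delta,\qquad \sum_j(1-2^{-j}\eta_j)^{N_j}\le\delta.$$
Cut the sequence $c$ into consecutive finite lists $F,T_0,T_1,\dots$, where $F$ has length $rk(m-1)$ and $T_j$ has length $N_j$. We use the same letters for the sets of their terms.

Say that $W_i$ is \emph{thin} in a cylinder $[x]_j$ if $\mu([x]_j\sm W_i)\ge2^{-j}\eta_j$, and \emph{thick} in it otherwise. For $\ell\in\N$, let
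$$I_\ell=\{i\in\N:\text{for each $j<\ell$ there is $a\in F\cap U_i$ with $W_i$ thin in $[a]_j$}\}.$$

A \emph{type} $\tau$ of \emph{level} $\ell$ consists of cylinders $\sigma^t_p$ of the form $[x]_\ell$, for $1\le p\le k$ and $1\le t\le m$, together with \emph{marks} $t_1,\dots,t_k\in\{1,\dots,m\}$. Each level has finitely many types. Fix an enumeration of all types, and numbers $\delta_\tau>0$ with $\sum_\tau\delta_\tau\le\delta$. For a type $\tau$ of level $\ell$, let
\begin{align*}
S_\tau&=\{i\in I_\ell: W_i\text{ is thick in $\sigma_p^t$ for all $p$ and all $t\ne t_p$}\},\\
O_\tau&=\bigcup_{i\in S_\tau}(W_i)^k\sub G^k.
\end{align*}
Let $J_\tau$ be the shortest finite initial segment of $S_\tau$ such that
\begin{equation}\label{J}
\mu^k\Bigl(O_\tau\sm\bigcup_{i\in J_\tau}(W_i)^k\Bigr)<\delta_\tau.
\end{equation}
The sets $I_\ell$, $S_\tau$ and $J_\tau$ are Borel functions of $F$ alone. Put $i$ in $M(c)$ if there are $\ell$ and a type $\tau$ of level $\ell$ such that $i\in J_\tau$ and \eqref{test} holds for all $j<\ell$. The map $M$ is Borel.

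For a given $j$, the types of level at most $j$ contribute finitely many elements to $M(c)$. All other elements of $M(c)$ satisfy \eqref{test}. This proves (1).

For (2), fix a covered $\bar d$, and write $\beta=(b_1,\dots,b_k)$. Say that $\beta$ \emph{has type} $\tau$ if $b_p^t\in\sigma_p^t$ for all $p,t$. For every type $\tau$, let
$$y_\tau=(b_1^{t_1},\dots,b_k^{t_k})$$
be the tuple of marked entries. It is $\mu^k$-distributed and independent of $c$. Call $\tau$ \emph{active} if $\beta$ has type $\tau$ and $y_\tau\in(W_i)^k$ for some $i\in J_\tau$. In this case, let $i_\tau$ be the least such $i$. We show that each of the following statements fails with probability at most $\delta$.
\begin{itemize}
\item[(a)] $\beta$ has a type $\tau$ with $y_\tau\in O_\tau$.
\item[(b)] Every type $\tau$ as in (a) is active.
\item[(c)] For every active type $\tau$, we have $\beta\sub W_{i_\tau}$.
\item[(d)] If there are active types and $\tau$ is the first one, then $i_\tau\in M(c)$.
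\end{itemize}
Together, these statements give the conclusion of (2).

(a) Split $F$ into $r$ groups, each consisting of $k$ lists of length $m-1$. In each group, append one entry to the $p$th list so as to obtain a block with sum $d_p$. This produces $k$-arrays $\beta_1,\dots,\beta_r$. With $\beta_0=\beta$, the arrays $\beta_0,\dots,\beta_r$ are independent and $\nu_{\bar d}$-distributed. Since $\bar d$ is covered, almost surely there is a least $i$ with $\beta_0,\dots,\beta_r\sub U_i$.

For $0\le s\le r$, let $\ell_s$ be the least $j$ with the following property: for each block $b$ of $\beta_s$, there is at most one $t$ such that $W_i$ is thin in $[b^t]_j$. Such a number exists, because $W_i$ is open and $\beta_s\sub W_i$. The index $i$ is a symmetric function of $\beta_0,\dots,\beta_r$. Hence the $r+1$ disjoint events
$$\ell_s>\ell_{s'}\text{ for all }s'\neq s\qquad(s=0,\dots,r)$$
have equal probabilities. Outside an event of probability at most $1/(r+1)$, there is therefore $s\ge1$ with $\ell_s\ge\ell_0$.

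Assume that this is so, and put $\ell=\ell_0$. For each $j<\ell$, some block $b$ of $\beta_s$ has two indices $t$ with $W_i$ thin in $[b^t]_j$. One of them is smaller than $m$, and for this index $b^t\in F\cap U_i$. Thus $i\in I_\ell$. Let $\tau$ be the type with $\sigma_p^t=[b_p^t]_\ell$, where $t_p$ is the unique $t$ with $W_i$ thin in $\sigma_p^t$ if there is one, and $t_p=1$ otherwise. Then $\beta$ has type $\tau$, $i\in S_\tau$, and $y_\tau\in(W_i)^k\sub O_\tau$.

(b) Condition on $F$, and sum \eqref{J} over all types.

(c) Fix a level $\ell$ and marks $t_1,\dots,t_k$. The array $\beta$ has exactly one type $\tau$ with this level and these marks. Condition on $F$, on the marked entries of $\beta$, and on the first $\ell$ bits of all entries of $\beta$. These data determine $\tau$, whether it is active, and, if it is, the index $i_\tau\in S_\tau$. By Lemma \ref{blocks}(2) and the independence of the blocks, each unmarked entry $b_p^t$ is conditionally uniform in $\sigma_p^t$. As $W_{i_\tau}$ is thick in this cylinder, the entry lies outside $W_{i_\tau}$ with conditional probability less than $\eta_\ell$. So the probability that $\tau$ is active and $\beta\not\sub W_{i_\tau}$ is at most $km\eta_\ell$. The sum over the $m^k$ choices of marks and over all $\ell$ is at most $\delta$.

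(d) Condition on $F$ and $\beta$. This determines the first active type $\tau$, if there is one, its level $\ell$, and the index $i=i_\tau\in J_\tau\sub I_\ell$. For each $j<\ell$, there is $a\in F\cap U_i$ with $\mu([a]_j\sm W_i)\ge2^{-j}\eta_j$. The $N_j$ terms of $T_j$ remain independent and $\mu$-distributed, so \eqref{test} fails with probability at most $(1-2^{-j}\eta_j)^{N_j}$. The sum over $j$ is at most $\delta$.
\end{proof}

\subsubsection*{Step 3: The set and its powers}

Let $Q$ be the set of eventually zero elements of $G$, and let $D=V\cap(G\sm Q)$. In $V$, fix a list $\langle d_\alpha:\alpha<\kappa\rangle$ of $D$ in which every element occurs uncountably often. Reindexing the coordinates, we view the generic object as an element $\langle(b_\alpha^1,\dots,b_\alpha^{m-1}):\alpha<\kappa\rangle$ of $(G^{m-1})^\kappa$. Put
$$b_\alpha^m=d_\alpha+b_\alpha^1+\dots+b_\alpha^{m-1},\qquad b_\alpha=(b_\alpha^1,\dots,b_\alpha^m).$$
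For $I\sub\kappa$ in $V$, let
$$X_I=\{b_\alpha^t:\alpha\in I,\ 1\le t\le m\},\qquad V_I=V[\langle b_\alpha:\alpha\in I\rangle].$$
Our set is $X=X_\kappa$. From now on, all subsets of $\kappa$ that we consider belong to $V$. We use three standard properties of the measure algebra (see \cite{BJ}), along with the absoluteness of measure and of $\Pi^1_1$ statements.
\begin{itemize}
\item[(R1)] Every real of the extension belongs to $V_I$ for some countable $I$.
\item[(R2)] If $I,K\sub\kappa$ are countable and disjoint, then $\langle b_\alpha:\alpha\in K\rangle$ lies in no $\prod_{\alpha\in K}\nu_{d_\alpha}$-null Borel set coded in $V_I$.
\item[(R3)] $V\cap\N^\N$ is dominating in the extension.
\end{itemize}

\begin{lem}\label{generic}
Let $I\sub\kappa$ be countable.
\begin{enumerate}
\item Let $\bar d\in D^k$. Every Borel set of positive $\nu_{\bar d}$-measure coded in $V_I$ contains an array $\beta\sub X$.
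\item Consider $l$ distinct pairs $(\alpha,t)$ with $\alpha\notin I$, in which no $\alpha$ occurs $m$ times. The corresponding tuple of points $b_\alpha^t$ lies in no $\mu^l$-null Borel set coded in $V_I$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In $V$, choose distinct ordinals $\alpha(n,p)\notin I$ with $d_{\alpha(n,p)}=d_p$, for $n\in\N$ and $1\le p\le k$. Almost every sequence of independent $\nu_{\bar d}$-distributed arrays has a term in the given set. By (R2), so does the sequence of arrays $(b_{\alpha(n,1)},\dots,b_{\alpha(n,k)})$.

(2) Combine (R2) with Lemma \ref{blocks}(1).
\end{proof}

In particular, distinct pairs $(\alpha,t)$ give distinct points $b_\alpha^t$. The use of addition in the next proof follows Just, Miller, Scheepers and Szeptycki \cite{JMSS}.

\begin{lem}
$X^m$ is not Menger.
\end{lem}
\begin{proof}
Let $Y$ be the set of tuples in $X^m$ with distinct entries. It is open, hence $F_\sigma$, in $X^m$. If the entries of a tuple in $Y$ form a block $b_\alpha$ in some order, their sum is $d_\alpha\notin Q$. Otherwise, their sum is not in $Q$ by Lemma \ref{generic}(2) with $I=\emptyset$. Thus addition maps $Y$ continuously onto a subset of $G\sm Q$ containing $D$. Compose it with the continuous map sending $x\in G\sm Q$ to the increasing enumeration of $x^{-1}(1)$. By (R3), the resulting image of $Y$ is dominating.
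\end{proof}

\begin{lem}
$X^{m-1}$ is Hurewicz.
\end{lem}
\begin{proof}
It suffices to consider covers $\cU_1,\cU_2,\dots$ of $X^{m-1}$ by basic clopen subsets of $G^{m-1}$. Take a countable $I$ such that this sequence is coded in $V_I$. In $V_I$, list as $\pi_1,\pi_2,\dots$ all maps $G^l\to G^{m-1}$, $0\le l\le m-1$, in which each coordinate is either a coordinate projection or a constant from $X_I$.

If $\pi_e$ has domain $G^l$, then the open set $\pi_e^{-1}[\bigcup\cU_n]$ contains $X^l$. It has measure $1$, by Lemma \ref{generic}(1) applied to the first entries of $l$ blocks. In $V_I$, choose finite $\cF_n\sub\cU_n$ such that $\pi_e^{-1}[\bigcup\cF_n]$ has measure greater than $1-2^{-n}$ for all $e\le n$.

Every $z\in X^{m-1}$ is of the form $\pi_e(w)$, where $w$ lists the distinct entries of $z$ outside $X_I$. There are fewer than $m$ of these. By the Borel--Cantelli Lemma and Lemma \ref{generic}(2), $z\in\bigcup\cF_n$ for all but finitely many $n$.
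\end{proof}

\subsubsection*{Step 4: The function space}

\begin{lem}\label{why}
$\Cp(X)$ is Whyburn.
\end{lem}
\begin{proof}
Let $\zero\in\cl A\sm A$. We may assume that $A=\{f_i:i\in\N\}$ is countable. For $i\in\N$ and $n\ge1$, choose open sets $U_i^n\sub W_i^n\sub G$ such that
$$X\cap U_i^n=\{x\in X:|f_i(x)|<1/n\},\qquad X\cap W_i^n=\{x\in X:|f_i(x)|<2/n\}.$$
By (R1), this family of open sets is coded in $V_I$ for some countable $I$. Enlarging $I$, we may assume that $X_I$ is dense in $X$. Enumerate $X_I=\{x_1,x_2,\dots\}$ in $V_I$, and define $A_n$ by \eqref{An}. Then $f_i\in A_n$ if and only if $x_1,\dots,x_n\in U_i^n$. Whenever $f_i\notin A_n$, redefine $U_i^n$ and $W_i^n$ to be empty. The modified family is still coded in $V_I$.

Fix $n$. Since $\zero\in\cl{A_n}$, every finite subset of $X$ is contained in some $U_i^n$. By Lemma \ref{generic}(1), applied to concatenations of copies of $\bar d$, every $\bar d\in D^n$ is covered with respect to the sets $U_i^n$, $i\in\N$. Working in $V_I$, apply Proposition \ref{select} to the sets $U_i^n\sub W_i^n$, with $k=n$ and $\delta=2^{-n}$. We obtain a sequence of Borel maps $M_n$ coded in $V_I$. Item (1) of that proposition is a $\Pi^1_1$ statement, so it remains true in the full extension.

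In $V$, choose distinct ordinals $\gamma(n,p)\in\kappa\sm I$, for $n\ge1$ and $p\in\N$. Let
$$c_n=\langle b^1_{\gamma(n,p)}:p\in\N\rangle\in X^\N,\qquad B_n=A_n\cap\{f_i:i\in M_n(c_n)\}.$$

\emph{Each $B_n$ is closed and discrete in $\Cp(X)$.} Let $F,T_0,T_1,\dots\sub X$ witness that $M_n(c_n)$ oscillates, and let $g\in\Cp(X)$. As $F$ is finite and $g$ is continuous, there is $j$ such that $|g(x)-g(a)|<1/(3n)$ for all $a\in F$ and $x\in X\cap[a]_j$. Consider the neighborhood
$$O=\{f\in\Cp(X):|f(x)-g(x)|<1/(3n)\text{ for all }x\in F\cup T_j\}$$
of $g$. If $f_i\in O\cap A_n$, $a\in F\cap U_i^n$ and $x\in T_j\cap[a]_j$, then
$$|f_i(x)|<|f_i(a)|+1/n<2/n,$$
and so $x\in W_i^n$. Thus $i$ does not satisfy \eqref{test}. It follows that $O\cap B_n$ is finite.

\emph{The closure of $\bigcup_nB_n$ contains $\zero$.} Let $Z\sub X$ be finite, and take a nonempty finite $K\sub\kappa\sm I$ with $Z\sub X_I\cup X_K$. Consider only those $n$ for which
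$$Z\cap X_I\sub\{x_1,\dots,x_n\},\qquad |K|\le n,\qquad K\cap\{\gamma(n,p):p\in\N\}=\emptyset.$$
This excludes finitely many $n$.

Let $L$ consist of the elements of $K$ and all ordinals $\gamma(n,p)$. In the space $(G^m)^L$, with the measure $\prod_{\alpha\in L}\nu_{d_\alpha}$, define $c_n$ from the blocks by the formula above. Let $E_n$ be the event that no $W_i^n$ with $i\in M_n(c_n)$ contains all entries of the blocks indexed by $K$. These blocks are independent of $c_n$, which is $\mu^\N$-distributed. Extend them to an $n$-array by adjoining independent blocks with distribution $\nu_d$, for some $d\in D$. Proposition \ref{select}(2) then shows that $E_n$ has probability at most $4\cdot2^{-n}$.

The sequence of Borel sets $E_n$ is coded in $V_I$. By the Borel--Cantelli Lemma and (R2), the sequence $\langle b_\alpha:\alpha\in L\rangle$ belongs to only finitely many of them. So for every large $n$ there is $i\in M_n(c_n)$ with $X_K\sub W_i^n$. As $W_i^n$ is nonempty, $f_i\in A_n$. Hence $f_i\in B_n$, and $|f_i|<2/n$ on $Z$. Since $Z$ was arbitrary, $\zero\in\cl{\bigcup_nB_n}$.

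By Lemma \ref{glue}, $\bigcup_nB_n$ is an almost closed subset of $A$ with limit $\zero$.
\end{proof}

The last three lemmas establish Theorem \ref{main}.

\section{Analytic sets (the weak Whyburn property)}\label{an-sec}

For analytic sets of reals there is no gap between the properties considered above, even if the Whyburn property is weakened.

\begin{thm}\label{analytic}
For an analytic set $X\sub\R$, the following are equivalent:
\begin{enumerate}
\item $X$ is $\sigma$-compact.
\item $\Cp(X)$ is Whyburn.
\item $\Cp(X)$ is weakly Whyburn.
\end{enumerate}
\end{thm}

The implication $(1)\Rightarrow(2)$ is due to Bella and Yaschenko \cite{BY}, and $(2)\Rightarrow(3)$ is trivial. For the remaining one, we adapt the use of nowhere dense sets by which Gruenhage and Tamano \cite{GT} obtained a countable stratifiable space that is not weakly Whyburn.

\begin{lem}\label{baire}
$\Cp(\N^\N)$ is not weakly Whyburn.
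\end{lem}
\begin{proof}
Let $S$ be the discrete space of finite binary sequences. Let $\cI$ be the family of all $T\sub S$ such that every $s\in S$ has an extension with no extension in $T$. This is a Borel ideal in $P(S)$ containing all finite sets. The topological sum $Y=\cI\oplus S$ is Borel in a Polish space, so there is a continuous surjection $\pi\colon\N^\N\to Y$.

For $y\in S\cup G$, define a continuous function $\varphi_y\colon Y\to\{0,1\}$ as follows. For $T\in\cI$, let $\varphi_y(T)=1$ if and only if $y\in T$. For $u\in S$, let $\varphi_y(u)=1$ if and only if $y$ extends $u$. The functions $f_y=\varphi_y\circ\pi$ are distinct elements of $\Cp(\N^\N)$. For $R\sub S$, put $A_R=\{f_s:s\in R\}$.

Suppose that $R\in\cI$ and $g\in\cl{A_R}\sm A_R$. Then $g$ is the pointwise limit of the functions $f_s$ along a free ultrafilter $\cU$ on $R$. Since $P(R)\sub\cI$, we have $\cU=P(R)\cap\pi[g^{-1}(1)]$. Thus $\cU$ is analytic, which is impossible, since free ultrafilters lack the Baire property. Hence $A_R$ is closed.

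Suppose that $R\notin\cI$. Take $s$ such that every extension of $s$ has an extension in $R$, and let $z\in G$ extend $s$. Given $T\in\cI$ and $j$, there is an element of $R\sm T$ extending $z\rest j$. As $\cI$ is closed under finite unions, $f_z\in\cl{A_R}$. Hence $\cl{A_R}\sm A_R$ is infinite.

Therefore $A_S$ is not closed, and none of its subsets is almost closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}, $(3)\Rightarrow(1)$]
If $X$ is analytic and not $\sigma$-compact, then by Hurewicz's Theorem \cite[Theorem 21.18]{K} it has a closed subset $P$ homeomorphic to $\N^\N$. Dugundji's operator \cite{D} extends each continuous function on $P$ to one on $X$, and its value at each point of $X$ is a fixed finite convex combination of values on $P$. It is thus a continuous right inverse of the restriction map $\Cp(X)\to\Cp(P)$. Consequently, $\Cp(P)$ is homeomorphic to a closed subspace of $\Cp(X)$. Apply Lemma \ref{baire}.
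\end{proof}

\section{Consequences and remaining problems}\label{last}

\begin{cor}
Each of the following statements is independent of ZFC.
\begin{enumerate}
\item For all $X\sub\R$, the space $\Cp(X)$ is Whyburn if and only if it has countable fan tightness.
\item For all $X\sub\R$, if $\Cp(X)$ is Whyburn, then so is $\Cp(X^3)$.
\end{enumerate}
\end{cor}
\begin{proof}
In the Miller model, both statements follow from Zdomskyy's theorem \cite{Z}, Theorems \ref{TYthm} and \ref{Arhthm}, and Proposition \ref{suff}, whose proof applies to all separable metrizable spaces. By Theorems \ref{TYthm} and \ref{Arhthm}, both fail for the set in Theorem \ref{main} with $m=3$.
\end{proof}

\begin{rem}
For the sets in Theorem \ref{main}, even $\Cp(X)^\N$ is Whyburn. Indeed, this is the space of continuous maps $X\to\R^\N$ under pointwise convergence, and it has a countable network. The proofs of Lemmas \ref{glue} and \ref{why} apply to it, with $|v|$ read as $\sum_p2^{-p}\min\{1,|v(p)|\}$.
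\end{rem}

Lemma \ref{blocks}(2) is false for $m=2$, since one entry of a block then determines the other. For this reason, our method does not reach squares.

\begin{prob}
Let $X\sub\R$ be such that $\Cp(X)$ is Whyburn. Must $X^2$ be Menger?
\end{prob}

Taking $\kappa=\aleph_1$ over a model of the Continuum Hypothesis shows that our examples are compatible with that hypothesis. The proof uses more, namely that the points of $X$ are random over a model containing the entire dominating set $D$.

\begin{prob}
Does the Continuum Hypothesis alone imply a negative answer to Problem \ref{P}?
\end{prob}

The Whyburn and weak Whyburn properties differ for function spaces over general Tychonoff spaces \cite{BY}. By Theorem \ref{analytic}, they agree over analytic sets of reals.

\begin{prob}
Is there, at least consistently, a set $X\sub\R$ such that $\Cp(X)$ is weakly Whyburn but not Whyburn?
\end{prob}

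\end{document}
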